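\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}{3.5ex plus .2ex}{2.3ex}{\centering\normalfont\scshape\large}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0pt}{2ex plus .2ex}{-1ex}{\normalfont\bfseries}}
\makeatother

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\quot}{\backslash}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
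\DeclareMathOperator{\re}{Re}

\title{Effective bisector estimate via Capelli's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a geometrically finite Kleinian group of infinite covolume with
critical exponent $\delta>1$. We give a short proof of Vinogradov's effective
bisector count for $\Gamma$, including the secondary terms and the uniformity in
the harmonics, and with a smaller error term. The proof continues a Poincar\'e
series by means of Capelli's identity and the resolvent of the holomorphic Casimir
operator. It needs neither decay nor asymptotics of matrix coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Lattice point counting problem.}
Let $\Gamma$ be a discrete group of isometries of hyperbolic space. How many points
of a $\Gamma$-orbit lie in a large ball? For cocompact Fuchsian groups this was
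answered by Delsarte \cite{Del} and Huber \cite{Hub}, using the spectrum of the
Laplacian. In infinite covolume, Patterson \cite{Pat} and Sullivan \cite{Su1,Su2}
tied the bottom of the spectrum to the limit set. Lax and Phillips \cite{LP} then
obtained an asymptotic formula with one term for each eigenvalue below the
continuous spectrum.

\subsection{Sector and bisector count.}
To count in regions other than balls, one writes $\gamma=k_1a_tk_2$ in Cartan
coordinates and weights $\gamma$ by harmonics in $k_1$ and $k_2$. Good \cite{Goo}
evaluated such sums for lattices in $\PSL(2,\R)$. Bourgain, Kontorovich, and Sarnak
\cite{BKS} did so in infinite covolume, and Oh and Shah \cite{OS} found the leading
asymptotics in $\SO(n,1)$. Our subject is the effective theorem for $\PSL(2,\C)$
due to Vinogradov \cite{Vin}. It gives a power saving in the count of Apollonian
circles, and it is an input to the local-global theorems of \cite{BK,FSZ}.

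Vinogradov's proof, like that of \cite{BKS}, smooths the sum over $\Gamma\quot G$
and expands it in matrix coefficients. It requires explicit $K$-types and ladder
operators for the complementary series, the Lie algebra in Cartan coordinates, an
induction over conjugates of $\Gamma$, and a regularity theorem for boundary
distributions. Mohammadi and Oh \cite{MO} later treated $\SO(n,1)$ using
Harish-Chandra's expansions and Roblin's mixing theorem. They obtain the leading
term with an unspecified power saving. Edwards and Oh \cite{EO} made the asymptotics
of the matrix coefficients explicit.

\subsection{Counting with Poincar\'e series.}
We return to an older method. One applies an invariant differential operator to a
Poincar\'e series, observes that the result converges in a larger half-plane, and
inverts the operator. This idea belongs to Selberg \cite{Sel} and to Goldfeld and
Sarnak \cite{GS}. The closest precedent is the work of Risager and Truelsen
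\cite{RT}, who used it for one angle and a lattice in $\PSL(2,\R)$. We follow their
sequence of resolvent bound, Sobolev inequality, and Mellin inversion. In infinite
covolume, Edwards \cite{Edw} has recently used the resolvent of the Laplacian to
continue the Dirichlet series of a circle packing.

What we add is a way to treat all five angles of $\PSL(2,\C)$ together. We extend
the summand to a homogeneous function on $2\times2$ complex matrices. By Capelli's
classical identity \cite{Cap}, \emph{every} homogeneous function is an eigenfunction
of the holomorphic Casimir operator, up to a term whose degree is lower by two. This
continues the series with no computation involving the harmonics. The residues are
then read off from the Green function of the Laplacian.

\section{Statement of results}

\subsection{Bisector count.}
Let $G=\PSL(2,\C)$ act on the upper half-space $\HH$, and let $j$ be the point fixed
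by $K=\PSU(2)$. Throughout, $\Gamma<G$ is discrete, non-elementary, geometrically
finite, and not a lattice, and its critical exponent satisfies $\delta>1$. Implied
constants depend only on $\Gamma$ unless we say otherwise. The following known facts
underlie the statement. The Poisson kernel $P$ is recalled in \eqref{eq:poisson}.

\begin{theorem}[Lax--Phillips \cite{LP}, Patterson \cite{Pat}, Sullivan \cite{Su1,Su2}]\label{th:spec}
We have $\delta<2$. The spectrum of $-\Delta$ on $L^2(\Gamma\quot\HH)$ below $1$
consists of finitely many eigenvalues $\lambda_n=s_n(2-s_n)$, listed with
multiplicity, where
\[ \delta=s_0>s_1\ge\dots\ge s_d>1. \]
Real orthonormal eigenfunctions $\phi_0,\dots,\phi_d$ may be chosen so that
\begin{equation}\label{eq:ps}
\phi_0(z)=\int_{\partial\HH}P(z,\xi)^\delta\,d\nu(\xi),
\end{equation}
where $\nu$ is the Patterson--Sullivan measure, normalized by this equation.
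\end{theorem}

Put $a_t=\diag(e^{t/2},e^{-t/2})$, $m_\theta=\diag(e^{i\theta/2},e^{-i\theta/2})$,
and $M=\{m_\theta\}$. Write $g\in G$ as $k_1a_tk_2$ with $k_1,k_2\in K$ and
$t\ge0$, and set $|g|=e^{t/2}$. For $t>0$ the pair $(k_1,k_2)$ is unique up to
$(k_1m,m^{-1}k_2)$ with $m\in M$. For $t=0$ make any choice.

The generalized spherical harmonics $Y_{a;bc}$, $|b|,|c|\le a$, are $\sqrt{2a+1}$
times the entries of the $(2a+1)$-dimensional irreducible representation of $K$ in
an orthonormal weight basis. They satisfy
$Y_{a;bc}(m_\theta km_{\theta'})=e^{ib\theta}Y_{a;bc}(k)e^{ic\theta'}$. The functions
$Y_{ab}=Y_{a;b0}$ are the usual spherical harmonics, orthonormal for the probability
measure on $K/M$. Given $|b|,|c|\le a$ and $|b'|,|c|\le a'$, define
\[
Y(g)=Y_{a'a;b'bc}(g)=Y_{a';b'c}(k_1)\,\overline{Y_{a;bc}(k_2^{-1})},
\qquad L=(a+1)(a'+1).
\]
Note that $|Y|\le L^{1/2}$.

\begin{theorem}\label{th:main}
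For all $T\ge2$ and all indices as above,
\begin{equation}\label{eq:main}
\sum_{\gamma\in\Gamma,\ |\gamma|<T}Y_{a'a;b'bc}(\gamma)
=\mathbf 1_{\{c=0\}}\sum_{n=0}^d c_n(a,b,a',b')\,T^{2s_n}
+O\Big(T^{2\frac{7\delta+1}{8}}L^{4/3}\Big),
\end{equation}
where
\begin{equation}\label{eq:c0}
c_0(a,b,a',b')=\frac{\pi}{\delta(\delta-1)}\,
\overline{\int_{K/M}Y_{ab}(k)\,d\nu(k0)}\int_{K/M}Y_{a'b'}(k)\,d\nu(k\infty)
\end{equation}
and
\begin{equation}\label{eq:cbound}
|c_n(a,b,a',b')|\ll\min\big(L^{\delta-s_n+\frac12},\,L^{2-s_n}\big).
\end{equation}
\end{theorem}

\begin{remark}
The main theorem of \cite{Vin} has the error term
$T^{2\frac{10\delta+1}{11}}(\log T)^{1/11}L^{15/11}$, and its coefficient bound has
the power $L^{2-s_n+\frac12}$. Theorem \ref{th:main} improves each of these
exponents. We have not optimized them.
\end{remark}

\begin{remark}
The points $\gamma j$ and $\gamma^{-1}j$ lie in the directions $k_1\infty$ and
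$k_2^{-1}0$. This dictates the two identifications of $K/M$ with $\partial\HH$ in
\eqref{eq:c0}. They are written out in \cite{MO} and suppressed in \cite{Vin}. If
$k\mapsto k\infty$ is used in both integrals, a sign $(-1)^a$ appears.
\end{remark}

\begin{remark}\label{rem:factor}
In \cite{Vin} the coefficient bound is printed with an extra factor
$|c_n(0,0,0,0)|$. This number depends only on $\Gamma$, so it may be inserted in
\eqref{eq:cbound} whenever it is nonzero. It equals $\pi\phi_n(j)^2/(s_n(s_n-1))$.
It is therefore nonzero for a suitable eigenbasis, unless the entire
$\lambda_n$-eigenspace vanishes at $j$. In that degenerate case the coefficient of
$T^{2s_n}$ vanishes for the trivial harmonics but not for all others, so the factor
must be omitted. See Remark \ref{rem:nonzero}.
\end{remark}

Besides Theorem \ref{th:spec} and textbook analysis, we quote only Gelfand and
Naimark's list of the irreducible unitary representations of $G$. We use it solely
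to locate the spectrum of the Casimir operator.

\section{Parametrization}

\subsection{The group $G$.}
Let $V$ be the set of nonzero complex $2\times2$ matrices, with
$\|x\|^2=\sum|x_{pq}|^2$. Even functions on $V$ restrict to functions on $G$. For
$g\in G$ we have
\[ \|g\|^2=|g|^2+|g|^{-2}=2\cosh d(j,gj). \]
For smooth $F$ on $V$, let $\|F\|_{C^l}$ be the largest modulus on $\{\|x\|=1\}$ of
a partial derivative of $F$ of order at most $l$.

\begin{lemma}\label{lem:extend}
There is a smooth function $f$ on $V$ such that $f(g)=Y(g)$ for $g\in G$ with
$|g|\ge2$, and
\[
f(\lambda x)=(\lambda/\bar\lambda)^cf(x)\quad(\lambda\in\C^\times),\qquad
\|f\|_{C^l}\ll L^{l+\frac12}\quad(0\le l\le6).
\]
\end{lemma}

\begin{proof}
Let $r_1\ge r_2\ge0$ be the eigenvalues of $xx^*$. Where $r_1>r_2$, choose a unit
eigenvector $u$ for $r_1$. Let $k_1\in\SU(2)$ have first column $u$, and let
$k_2\in\SU(2)$ have first row $u^*x/\sqrt{r_1}$. For $x\in G$ these are Cartan
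factors of $x$, and $r_2/r_1=|x|^{-4}$. Fix a smooth $\chi$ equal to $1$ on
$[0,\frac14]$ and to $0$ on $[\frac12,1]$. Put
\[ f(x)=\chi(r_2/r_1)\,Y_{a';b'c}(k_1)\,\overline{Y_{a;bc}(k_2^{-1})}, \]
with $f=0$ where $r_1=r_2$. Another choice of $u$ gives $(k_1m,m^{-1}k_2)$ and so
the same value. Multiplying $x$ by $\lambda=|\lambda|e^{i\theta}$ keeps $k_1$ and
replaces $k_2$ by $m_{2\theta}k_2$, which multiplies $f$ by $e^{2ic\theta}$.

A simple eigenvalue and its eigenvector can locally be chosen smoothly, so $f$ is
smooth. Finitely many such choices, independent of the indices, cover the compact
set $\{\|x\|=1,\ r_2\le r_1/2\}$. A fixed element of the Lie algebra of $K$ acts on
the $(2a+1)$-dimensional representation with norm $O(a)$. Hence derivatives of
$Y_{a;bc}$ of order $l$ are $O((a+1)^{l+1/2})$, and the chain rule gives the bound.
\end{proof}

\subsection{Hyperbolic space.}
In polar coordinates $z=ka_tj$ the volume element is $dz=4\pi\sinh^2t\,dt\,dk$.
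The Poisson kernel is
\begin{equation}\label{eq:poisson}
P(ka_tj,\xi)=(\cosh t-y\sinh t)^{-1},
\end{equation}
where $y$ is the cosine of the angle at $j$ between $k\infty$ and $\xi$.
Equivalently, $P(gj,\xi)=\|g^{-1}u\|^{-2}$ for a unit column vector $u$ with
$u_1/u_2=\xi$.

For $\gamma=k_1a_tk_2$ put $\gamma^+=k_1\infty$ and $\gamma^-=k_2^{-1}0$. We regard
$Y_{ab}$ as a function on $\partial\HH$ through $k\mapsto k\infty$. Since $k0$ is
antipodal to $k\infty$,
\begin{equation}\label{eq:Ypm}
Y(\gamma)=(-1)^a\,Y_{a'b'}(\gamma^+)\overline{Y_{ab}(\gamma^-)}\qquad\text{when }c=0.
\end{equation}
Uniformly for $z=gj$ and $z'=g'j$ in a fixed bounded set, we have
\begin{equation}\label{eq:dist}
2\cosh d(z,\gamma z')=\|g^{-1}\gamma g'\|^2
=\frac{\|\gamma\|^2}{P(z,\gamma^+)P(z',\gamma^-)}+O(1).
\end{equation}
Indeed, up to $O(e^{-t/2})$, the matrix $g^{-1}\gamma g'$ is $e^{t/2}$ times the
product of the first column of $g^{-1}k_1$ and the first row of $k_2g'$. That row
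has the same norm as the second column of $g'^{-1}k_2^{-1}$.

\section{Automorphic model}

\subsection{Casimir operator.}
Let $\partial_{pq}=\partial/\partial x_{pq}$ be the holomorphic (Wirtinger)
derivatives on $V$. Define
\[
E_{pq}=x_{1p}\partial_{1q}+x_{2p}\partial_{2q},\quad
E=E_{11}+E_{22},\quad H=E_{11}-E_{22},\quad
\square=\partial_{11}\partial_{22}-\partial_{21}\partial_{12}.
\]
Thus $E$ is the holomorphic Euler operator. The fields $H,E_{12},E_{21}$ are the
holomorphic parts of infinitesimal right translations by $G$, so they belong to the
complexified Lie algebra of $G$. The holomorphic Casimir operator, shifted by $1$, is
\[ \Omega=(H+1)^2+4E_{21}E_{12}. \]

\begin{lemma}[Capelli]\label{lem:capelli}
We have $(E+1)^2-\Omega=4\det(x)\,\square$.
\end{lemma}

\begin{proof}
Since $E_{11}$ and $E_{22}$ commute, the left side is $4$ times
\[
(E_{11}+1)E_{22}-E_{21}E_{12}
=\sum_{p,q}(x_{p1}x_{q2}-x_{p2}x_{q1})\,\partial_{p1}\partial_{q2}
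=\det(x)\,\square.\qedhere
\]
\end{proof}

\subsection{Spectral decomposition.}
By the theorem of Gelfand and Naimark (\cite{GN}, \cite[Ch.~XVI]{Kna}), a nontrivial
irreducible unitary representation of $G$ belongs to the principal or to the
complementary series. Its smooth vectors are the smooth functions of a nonzero row
vector $v\in\C^2$, acted on by right translation, that satisfy respectively
\begin{align*}
F(\lambda v)&=(\lambda/\bar\lambda)^l|\lambda|^{-2+2ir}F(v)&&(l\in\Z,\ r\in\R),\\
F(\lambda v)&=|\lambda|^{-2s}F(v)&&(1<s<2).
\end{align*}
In the second case there is a $K$-fixed vector, with Laplace eigenvalue $s(2-s)$. Put
\[ \Sigma=\{\zeta\in\C:\re\zeta\in\Z\}\cup\{\pm(s_n-1):0\le n\le d\}. \]

\begin{lemma}\label{lem:resolvent}
For $w\notin\Sigma$ there is a bounded operator $\mathcal R(w)$ on
$L^2(\Gamma\quot G)$, commuting with $G$, such that $\mathcal R(w)(w^2-\Omega)u=u$
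for all smooth vectors $u$, and
\[ \|\mathcal R(w)\|\le\frac1{|w|\dist(w,\Sigma)}. \]
It is holomorphic off $\Sigma$ and has at most simple poles at $\pm(s_n-1)$.
\end{lemma}

\begin{proof}
View $F$ above as a function of the first row of $x$. Then $\square F=0$, so
$\Omega F=(E+1)^2F$. Thus $\Omega$ acts on each irreducible representation by a
scalar $\zeta^2$. Here $\zeta=l+ir$ for the principal series, $\zeta=1-s$ for the
complementary series, and $\zeta=1$ for the trivial representation.

Decompose $L^2(\Gamma\quot G)$ as a direct integral of irreducible representations
\cite[Ch.~14]{Wal}. On $K$-fixed vectors this diagonalizes the Laplacian of
$\Gamma\quot\HH$. By Theorem \ref{th:spec}, almost every complementary constituent
therefore has $s\in\{s_0,\dots,s_d\}$. Hence $\zeta\in\Sigma$ almost everywhere. Let
$\mathcal R(w)$ be multiplication by $(w^2-\zeta^2)^{-1}$. Both $|w-\zeta|$ and
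$|w+\zeta|$ are at least $\dist(w,\Sigma)$, and one of them is at least $|w|$. The
assertions follow.
\end{proof}

\subsection{Patterson--Sullivan theory.}
The positivity of $\phi_0$ supplies the crude counting bounds that we need. For
$R\ge0$ define a function on $\Gamma\quot\HH$ by
$N_R(z)=\#\{\gamma\in\Gamma:d(j,\gamma z)\le R\}$.

\begin{lemma}\label{lem:crude}
We have $\|N_R\|_2\ll e^{\delta R}$, $\|N_R\|_\infty\ll e^{2R}$, and
$N_R(j)\ll e^{\delta R}$. For $\sigma>\delta$ the series
$\sum_\gamma\|\gamma g\|^{-2\sigma}$ converges locally uniformly and lies in
$L^2(\Gamma\quot G)$.
\end{lemma}

\begin{proof}
Let $B_Ru(z)$ be the integral of $u$ over the ball of radius $R$ about $z$ in $\HH$.
On $\Gamma\quot\HH$ this operator has a nonnegative symmetric kernel. The mean value
formula for eigenfunctions gives $B_R\phi_0=\beta_R\phi_0$, where
\[ \beta_R=\frac{4\pi}{\delta-1}\int_0^R\sinh((\delta-1)t)\sinh t\,dt\ll e^{\delta R}. \]
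As $\phi_0>0$, Schur's test shows that $B_R$ has norm at most $\beta_R$ on $L^2$. On
$L^\infty$ its norm is $O(e^{2R})$. The function $N_1$ is bounded and compactly
supported on $\Gamma\quot\HH$, and $N_R\ll B_{R+1}N_1$ by the triangle inequality.
This proves the first two bounds. The third follows from the first, because
$N_R(j)\le N_{R+1}(z)$ when $d(j,z)\le1$. For the last assertion use
\[ \sum_\gamma\|\gamma g\|^{-2\sigma}\le\sum_{R=0}^\infty e^{-\sigma R}N_{R+1}(gj), \]
and note that $\|\gamma g\|\asymp\|\gamma\|$ for $g$ in a compact set.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\subsection{Meromorphic continuation.}
Fix $\eps=\frac1{10}\min(s_d-1,\,2-\delta)$ and write $\sigma=\re s$. By Lemma
\ref{lem:crude} the series
\[ Z(s)=\sum_{\gamma\in\Gamma}Y(\gamma)\|\gamma\|^{-2s} \]
converges absolutely for $\sigma>\delta$.

\begin{prop}\label{prop:continue}
The function $Z$ continues meromorphically to $\sigma>1$. It has no poles there if
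$c\ne0$, and at most simple poles at the $s_n$ if $c=0$. For
$1+\eps\le\sigma\le2-\eps$ and $\min_n|s-s_n|\ge\eps$,
\begin{equation}\label{eq:Zbound}
Z(s)\ll L^{1/2}\,\frac{(|s|+L)^6}{|s|}.
\end{equation}
\end{prop}

\begin{proof}
Replace $Y$ by the function $f$ of Lemma \ref{lem:extend}. This affects only the
terms with $|\gamma|<2$, so it changes $Z$ by an entire function that is
$O(L^{1/2})$ for $\sigma>1$. Passing to $\bar f$ and $\overline{Z(\bar s)}$ if
necessary, we may assume $c\le0$. Put
\[ F_s(x)=f(x)\|x\|^{-2s},\qquad w=s-1+|c|, \]
and write $\Theta[F](g)=\sum_\gamma F(\gamma g)$, so that $Z(s)=\Theta[F_s](e)$.
Since $F_s(\lambda x)=\lambda^{c-s}\bar\lambda^{-c-s}F_s(x)$, we have
$(E+1)F_s=-wF_s$. By Lemma \ref{lem:capelli},
\begin{equation}\label{eq:shift}
(w^2-\Omega)F_s=4\,\square F_s\quad\text{on }G.
\end{equation}

The Lie algebra of $G$ acts on $V$ by linear vector fields, and these preserve
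degrees of homogeneity. Fix a basis of it. A monomial $D$ of degree $l$ in this
basis then satisfies
\begin{equation}\label{eq:majorant}
|DF_s(x)|\ll_l\|F_s\|_{C^l}\|x\|^{-2\sigma},\qquad
|D\square F_s(x)|\ll_l\|F_s\|_{C^{l+2}}\|x\|^{-2\sigma-2}.
\end{equation}
By the first bound and Lemma \ref{lem:crude}, $\Theta[F_s]$ is a smooth vector of
$L^2(\Gamma\quot G)$ for $\sigma>\delta$. Sum \eqref{eq:shift} over $\Gamma$ and
apply Lemma \ref{lem:resolvent} to get
\begin{equation}\label{eq:key}
\Theta[F_s]=4\,\mathcal R(w)\,\Theta[\square F_s]\qquad(\delta<\sigma<2).
\end{equation}

Let $W$ be the Sobolev space on $\Gamma\quot G$ with norm
$\sum_{\deg D\le4}\|Du\|_2$. For $\sigma>1$ the second bound in \eqref{eq:majorant}
dominates each $D\Theta[\square F_s]$, locally uniformly in $s$, by a multiple of
$\sum_\gamma\|\gamma g\|^{-4}$. This series is in $L^2$ because $\delta<2$. So
$\Theta[\square F_s]$ is a holomorphic $W$-valued function on $\sigma>1$, and
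\[ \|\Theta[\square F_s]\|_W\ll\|F_s\|_{C^6}\ll L^{1/2}(|s|+L)^6. \]
A bounded operator commuting with $G$ acts on $W$ with no larger norm than on $L^2$.
Evaluation at $e$ is continuous on $W$ by the local Sobolev inequality, since
$4>\frac12\dim G$. Thus \eqref{eq:key}, evaluated at $e$, continues $Z$ to
$1<\sigma<2$.

In this strip $|c|<\re w<|c|+1$, so $w\in\Sigma$ only when $c=0$ and $s=s_n$. In the
region of \eqref{eq:Zbound} we have $\dist(w,\Sigma)\ge\eps$ and
$|w|\ge|s-1|\gg|s|$. Hence $\|\mathcal R(w)\|\ll|s|^{-1}$ there, which proves
\eqref{eq:Zbound}.
\end{proof}

\subsection{Main terms.}
Let $c=0$. Put $R_a=\log(4(a+1))$ and define a function on $\HH$ by
\[ \alpha_{ab}(ka_tj)=Y_{ab}(k)\,\mathbf 1_{\{0<t\le R_a\}}. \]
By \eqref{eq:poisson} and the Funk--Hecke formula,
\begin{equation}\label{eq:funk}
\int_{\HH}\alpha_{ab}(z)P(z,\xi)^s\,dz=p_a(s)Y_{ab}(\xi),\qquad
p_a(s)=4\pi\int_0^{R_a}q_a(s,t)\sinh^2t\,dt,
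\end{equation}
and likewise for $\overline{\alpha_{ab}}$ and $\overline{Y_{ab}}$. Here, with
$\mathsf P_a$ the Legendre polynomial,
\begin{equation}\label{eq:rodrigues}
\begin{aligned}
q_a(s,t)&=\frac12\int_{-1}^1\frac{\mathsf P_a(y)\,dy}{(\cosh t-y\sinh t)^s}\\
&=\frac12\binom{s+a-1}{a}\int_{-1}^1
\Big(\frac{1+y}2\cdot\frac{1-y}{\coth t-y}\Big)^a\frac{dy}{(\cosh t-y\sinh t)^s}.
\end{aligned}
\end{equation}
The second line comes from Rodrigues' formula and $a$ integrations by parts. In
particular $p_a$ is entire and $p_a(s_n)>0$. Define
\begin{align}
D_n(a,b)&=\frac1{p_a(s_n)}\int_{\HH}\alpha_{ab}(z)\phi_n(z)\,dz,\label{eq:Dn}\\
c_n(a,b,a',b')&=\frac{(-1)^a\pi}{s_n(s_n-1)}\,\overline{D_n(a,b)}\,D_n(a',b').\label{eq:cn}
\end{align}
Equations \eqref{eq:ps} and \eqref{eq:funk} give $D_0(a,b)=\int Y_{ab}(\xi)\,d\nu(\xi)$;
the analogue for $\PSL(2,\R)$ appears in \cite[\S2]{BKS}. Since
$Y_{ab}(k0)=(-1)^aY_{ab}(k\infty)$, the coefficient $c_0$ is the one in \eqref{eq:c0}.

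\begin{prop}\label{prop:residue}
The residue of $Z(s)/s$ at $s_*\in\{s_0,\dots,s_d\}$ is
$\sum_{n:\,s_n=s_*}c_n(a,b,a',b')$.
\end{prop}

\begin{proof}
In this proof the implied constants may depend on the indices, and they are locally
uniform in $s$. Put $\Psi_{ab}(z)=\sum_\gamma\alpha_{ab}(\gamma z)$ and
\[ I(s)=\big\langle(-\Delta-s(2-s))^{-1}\Psi_{a'b'},\Psi_{ab}\big\rangle_{L^2(\Gamma\quot\HH)}. \]
By Theorem \ref{th:spec}, $I$ is meromorphic on $\sigma>1$. We have
$\lambda_n-s(2-s)=(s-s_n)(s+s_n-2)$ and
$\langle\Psi_{ab},\phi_n\rangle=p_a(s_n)D_n(a,b)$. So the residue of $I$ at $s_*$ is
\begin{equation}\label{eq:resI}
\frac{p_a(s_*)p_{a'}(s_*)}{2(s_*-1)}\sum_{n:\,s_n=s_*}\overline{D_n(a,b)}\,D_n(a',b').
\end{equation}

For $\sigma>2$ the resolvent is convolution with the Green function of $\HH$
\cite{EGM}. At distance $t$ this function is
\[
\mathcal G_s(t)=\frac{e^{-(s-1)t}}{4\pi\sinh t}
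=\frac{(2\cosh t)^{-s}}{2\pi}\big(1+O(e^{-2t})\big)\qquad(t\to\infty).
\]
Unfolding gives
\[
2\pi I(s)=\sum_{\gamma\in\Gamma}\iint 2\pi\,\mathcal G_s(d(z,\gamma z'))\,
\alpha_{a'b'}(z)\overline{\alpha_{ab}(z')}\,dz\,dz'.
\]
Each term is entire in $s$. By \eqref{eq:dist}, for all but finitely many $\gamma$
the kernel here equals
\[ \|\gamma\|^{-2s}P(z,\gamma^+)^sP(z',\gamma^-)^s+O(\|\gamma\|^{-2\sigma-2}). \]
By \eqref{eq:funk} and \eqref{eq:Ypm}, the corresponding term is
\[ (-1)^ap_a(s)p_{a'}(s)\,Y(\gamma)\|\gamma\|^{-2s}+O(\|\gamma\|^{-2\sigma-2}). \]
The errors are summable for $\sigma>1$. Therefore
$2\pi I(s)-(-1)^ap_a(s)p_{a'}(s)Z(s)$ is holomorphic on $\sigma>1$. Comparing
residues by means of \eqref{eq:resI} proves the claim.
\end{proof}

\subsection{Bounds in the variables $a$ and $a'$.}
We now prove \eqref{eq:cbound}. Let $\ell=a+1$ and $s=s_n$. The last integrand in
\eqref{eq:rodrigues} is positive, so for a lower bound we may keep only the range
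\[ 2\ell\le e^t\le4\ell,\qquad \frac1{2\ell}\le1-y\le\frac1\ell. \]
There $\cosh t-y\sinh t\le3$ and $\coth t-1\le\ell^{-2}$. The expression in
parentheses is then at least $(1-\frac1{2\ell})(1+\frac2\ell)^{-1}$, so its $a$th
power is $\gg1$. The binomial coefficient is $\gg\ell^{s_n-1}$. Hence
$q_a(s_n,t)\gg\ell^{s_n-2}$ for these $t$, and
\[ p_a(s_n)\gg\ell^{s_n}. \]
On the other hand, unfolding, Cauchy--Schwarz, and Lemma \ref{lem:crude} give both
\begin{align*}
\Big|\int_{\HH}\alpha_{ab}\phi_n\Big|&\le\|Y_{ab}\|_\infty\,\langle|\phi_n|,N_{R_a}\rangle
\ll\ell^{1/2}\|N_{R_a}\|_2\ll\ell^{\delta+\frac12},\\
\Big|\int_{\HH}\alpha_{ab}\phi_n\Big|&\le\|\alpha_{ab}\|_{L^2(\HH)}\,\langle\phi_n^2,N_{R_a}\rangle^{1/2}
\ll\ell\,\|N_{R_a}\|_\infty^{1/2}\ll\ell^2.
\end{align*}
Inserting these estimates in \eqref{eq:Dn} and \eqref{eq:cn} proves \eqref{eq:cbound}.

\begin{remark}\label{rem:nonzero}
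The functions $\int_K\phi_n(ka_tj)Y_{ab}(k)\,dk$ and $q_a(s_n,t)$ solve the same
radial differential equation and are regular at $t=0$. They are therefore
proportional, and by \eqref{eq:Dn} the ratio is $D_n(a,b)$. Thus
$D_n(0,0)=\phi_n(j)$, while some $D_n(a,b)$ is nonzero because $\phi_n\ne0$. Taking
$(a',b')=(a,b)$ in \eqref{eq:cn} gives the assertions of Remark \ref{rem:factor}.
\end{remark}

\subsection{Smoothing.}
The index $c$ is again arbitrary. Write
$\mathcal M(X)=\mathbf 1_{\{c=0\}}\sum_nc_nX^{s_n}$, and note that $c_n\ll L$ by
\eqref{eq:cbound}. Fix a smooth nonincreasing $\psi_0$ equal to $1$ on $(-\infty,0]$
and to $0$ on $[1,\infty)$. For $0<\eta\le1$ put $\psi(y)=\psi_0((y-1)/\eta)$. For
$1\le\sigma\le2$ its Mellin transform satisfies
\[
\widehat\psi(s)=\frac1s+O(\eta),\qquad
\widehat\psi(s)\ll\frac1{|s|(1+\eta|s|)^{6}},
\]
the latter by integration by parts. For $X\ge1$, Mellin inversion gives
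\[
S(X):=\sum_\gamma Y(\gamma)\,\psi\Big(\frac{\|\gamma\|^2}X\Big)
=\frac1{2\pi i}\int_{\sigma=2-\eps}Z(s)\widehat\psi(s)X^s\,ds.
\]
By \eqref{eq:Zbound}, away from the poles the integrand is
$\ll L^{1/2}X^\sigma(|s|^4+L^6|s|^{-2})(1+\eta|s|)^{-6}$. We may therefore move the
contour to $\sigma=1+\eps$. Propositions \ref{prop:continue} and \ref{prop:residue}
yield
\begin{equation}\label{eq:smooth}
S(X)=\mathcal M(X)+O\big(L\eta X^\delta+L^{1/2}X^{1+\eps}(\eta^{-5}+L^6)\big).
\end{equation}

Now take $X=T^2+T^{-2}$, so that $|\gamma|<T$ means $\|\gamma\|^2<X$. Let $S_0$
denote $S$ in the case $a=a'=0$, where $Y=1$. Since $\psi$ is nonincreasing,
\eqref{eq:smooth} gives
\[
\#\{\gamma:X\le\|\gamma\|^2\le(1+\eta)X\}
\le S_0\big((1+\eta)X\big)-S_0\Big(\frac X{1+\eta}\Big)
\ll\eta X^\delta+X^{1+\eps}\eta^{-5}.
\]
The sharp sum differs from $S(X)$ by at most $L^{1/2}$ times this number. Hence
\begin{equation}\label{eq:sharp}
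\mathcal E:=\sum_{|\gamma|<T}Y(\gamma)-\mathcal M(X)
\ll L\eta X^\delta+L^{1/2}X^{1+\eps}(\eta^{-5}+L^6).
\end{equation}
Choose $\eta=X^{-(\delta-1)/8}$. As $\mathcal M(X)=\mathcal M(T^2)+O(L)$, it remains
to show that $\mathcal E\ll L^{4/3}\eta X^\delta$.

Suppose first that $L^{5/6}\eta\le1$. Since $\eps\le(\delta-1)/10$, we have
$X^{1+\eps}\le\eta^{36/5}X^\delta$. Then \eqref{eq:sharp} gives
\[
\mathcal E\ll X^\delta\Big(L\eta+L^{1/2}\eta^{11/5}+L^{4/3}\eta\,(L^{5/6}\eta)^{31/5}\Big)
\ll L^{4/3}\eta X^\delta.
\]
Suppose instead that $L^{5/6}\eta>1$. By Lemma \ref{lem:crude} the sum over $\gamma$
is $O(L^{1/2}X^\delta)$. By \eqref{eq:cbound} each $c_nX^{s_n}$ is
$O(L^{1/2}X^\delta)$ if $L\le X$, and is $O(LX)$ if $L\ge X$. Both $L^{1/2}X^\delta$
and $LX$ are at most $L^{4/3}\eta X^\delta$. This proves Theorem \ref{th:main}.\qed

\end{document}
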